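\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\newcommand{\bs}{\boldsymbol{\sigma}}
\begin{document}

\title{Hyperon sum rules for the quark spin content of the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sum rule which gives the connected part of $\Delta u+\Delta d$ in the proton in terms of five isovector axial couplings of octet and decuplet baryons. It holds to all orders in the strange quark mass for one- and two-body currents. It is also free of the three-body term of order $m_s^{1/2}/N_c^2$ which affects the earlier $1/N_c$ determinations. The strength of that term can be measured, and it fixes the leading nonanalytic difference between the light and the strange sea. We show that the remaining error of the sum rule, of order $m_s/N_c^2$, cannot be removed by any charged-current data. Using two isovector lattice couplings, polarized scattering data and no semileptonic $\Xi$ decay, we find $\Delta\Sigma=0.36\pm0.08$ and $\Delta s=-0.02\pm0.07$, including an estimate of the omitted terms.
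\end{abstract}
\maketitle

\section{Introduction}

It has been known since the EMC experiment~\cite{EMC} that quarks carry a small part of the spin of the proton. Inclusive scattering does not measure this part, $\Delta\Sigma=\Delta u+\Delta d+\Delta s$, by itself. At first order in $\alpha_s$ the deuteron data determine
\begin{equation}
\Gamma\equiv4\Delta\Sigma+a_8,\qquad a_8\equiv\Delta u+\Delta d-2\Delta s .
\end{equation}
The COMPASS result~\cite{COMPASS}, $\Delta\Sigma=0.32\pm0.07$ at $Q^2=3$~GeV$^2$ for $a_8=0.585$, corresponds to $\Gamma=1.865\pm0.27$. To obtain
\begin{equation}
\Delta\Sigma=\tfrac14(\Gamma-a_8),\qquad \Delta s=\tfrac1{12}(\Gamma-5a_8)
\label{dis}
\end{equation}
one needs $a_8$. The customary value $0.585$ is $3F-D$ from hyperon decays, and it assumes exact SU(3) symmetry.

Kim, Prasza{\l}owicz and Goeke~\cite{KPG} included the breaking of SU(3) to first order in $m_s$ in the chiral quark-soliton model. They expressed the quark polarizations through six decay constants $A_1,\dots,A_6$ and found $\Delta\Sigma=0.51\pm0.41$ and $\Delta s=0.33\pm0.51$. These errors were traced to the $\Xi^-$ decays. Their formula for the octet charge is
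\begin{equation}
a_8=\tfrac18(-68A_1+104A_2+123A_3+33A_4-9A_5-55A_6)=-0.5\pm1.1 ,
\label{kpg}
\end{equation}
and it has a weakness which better data would not cure. Consider a valence quark model with axial coupling $g$ for $d\to u$ and $g'$ for $s\to u$. Then $A_{1,\dots,6}=(5g/3,\,g,\,g',\,-g'/3,\,g'/3,\,5g'/3)$, and Eq.~(\ref{kpg}) gives $g+\frac{13}{6}(g'-g)$ instead of $g$. A later soliton analysis~\cite{YK} takes $\Delta\Sigma$ as an input.

The $1/N_c$ expansion~\cite{DJM} avoids this problem. Fits to semileptonic and decuplet decays, with one- and two-body symmetry breaking operators, gave $a_8=0.27\pm0.09$~\cite{DDJM} and $0.34$--$0.46$~\cite{FJM}. The truncation can now be tested, since the $\Sigma$ and $\Xi$ axial charges are known from the lattice~\cite{SL,RQCD}. In the notation of Sec.~II it implies two formulae for the same quantity:
\begin{align}
3g_N-4(g_{\Sigma\Lambda}-h_\Lambda+h_\Delta)&=0.15\pm0.10,\label{two1}\\
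\tfrac12(g_N+4g_\Sigma+g_\Xi-2g_{\Sigma\Lambda})&=0.65\pm0.03.\label{two2}
\end{align}
The first is the four-parameter $\Delta S=0$ determination of Ref.~\cite{DDJM}. The two differ by $0.50\pm0.09$, or by $0.33\pm0.08$ if static kinematics is used for the decuplet widths. Three-body breaking therefore matters.

Meson loops generate such terms. They have been computed in chiral perturbation theory~\cite{SW}, also in combination with the $1/N_c$ expansion~\cite{loops,FG}. A general SU(3) analysis, however, contains a counterterm which contributes to $a_8$ and to no decay~\cite{DDJM,JT}. The cloudy bag model, which calculates the loops with a form factor, gives $a_8\approx0.46$~\cite{BT}.

In this paper we use only the spin-flavor structure of the leading loop and leave its strength free. This idea was applied to magnetic moments in Ref.~\cite{DDJM}, where no dominant pattern was found for the axial couplings. We show that the leading three-body breaking consists of two operators, and that both can be eliminated together with all two-body terms. The resulting sum rule, Eq.~(\ref{main}), lowers the order of the error from $m_s^{1/2}/N_c^2$ to $m_s/N_c^2$. We then prove that the latter order is the best possible. The same loop gives a relation for the sea quarks, and with it a formula for $a_8$, Eq.~(\ref{a8}). To our knowledge these three results are new.

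Section II sets up the operator expansion and evaluates the loop. Section III contains the sum rules, the proof of optimality and the numerical results, and Sec.~IV a summary. The matrix elements are worked out in the Appendix.

\section{Hyperon axial couplings in the $1/N_c$ expansion}

We work in the isospin limit and neglect radiative corrections. Each $\Delta q$ has a connected part, in which the current acts on a valence line, and a disconnected part, in which it acts on a closed quark loop. Let $C$ be the connected part of $\Delta u+\Delta d$. Let $\delta_l$ be the disconnected part of $\Delta u$ or of $\Delta d$, and $\delta_s=\Delta s$. Then
\begin{equation}
a_8=C+2(\delta_l-\delta_s).
\label{split}
\end{equation}

The isovector current has no disconnected part. Its expectation values in $p$, $\Sigma^+$ and $\Xi^0$ are denoted by $g_N$, $2g_\Sigma$ and $g_\Xi$, and its $\Sigma^0$--$\Lambda$ element by $2g_{\Sigma\Lambda}/\sqrt3$. In the symmetric limit $g_N=F+D$, $g_\Sigma=F$, $g_\Xi=F-D$ and $g_{\Sigma\Lambda}=D$. In the notation of Ref.~\cite{KPG}, $g_N=A_1$ and $g_{\Sigma\Lambda}=A_2$. The couplings for $\Delta\to N$, $\Sigma^*\to\Lambda$, $\Sigma^*\to\Sigma$ and $\Xi^*\to\Xi$ are $h_\Delta$, $h_\Lambda$, $h_\Sigma$ and $h_\Xi$. They are normalized to 1 in the nonrelativistic quark model.

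We use the standard rules of the $1/N_c$ expansion~\cite{DJM}. Ground state baryons are labeled by $N_c$-quark states symmetric in spin and flavor. A current with flavor matrix $T$ is a sum of $k$-body operators with coefficients of order $N_c^{1-k}$, and a closed quark loop costs a further $1/N_c$. Symmetry breaking enters through the projector $n={\rm diag}(0,0,1)$. Orders in $1/N_c$ will always refer to the coefficients of operators. Matrix elements are taken at $N_c=3$ unless stated otherwise.

On symmetric states a permutation of flavors can be replaced by a permutation of spins. If $T$ acts only on $u$ and $d$, the connected current is therefore
\begin{equation}
\sum T_1\,K^k(\bs_1,\bs_2,\bs_3;n_2,n_3).
\end{equation}
Here and below such sums run over distinct, ordered quark lines. Hermiticity and time reversal allow only real coefficients and an odd number of Pauli matrices. The one- and two-body kernels are thus $\sigma_1^k$, $\sigma_2^k$, $n_2\sigma_1^k$ and $n_2\sigma_2^k$. Since $n^2=n$, this list is complete to all orders in $m_s$. It is equivalent to the known form~\cite{DJM}
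\begin{equation}
(a+cN_s)\,G^k+2b\,J^kQ+2d\,J_s^kQ,\qquad
G^k=\sum_i\sigma_i^kT_i,\quad Q=\sum_iT_i,
\label{twobody}
\end{equation}
where $N_s$ and $J_s$ are the number and the spin of the strange quarks.

A three-body kernel without $n$ is SU(3) symmetric. It shifts $F$ and $D$, preserves $C=3F-D$, and adds a common constant $e$ to the four couplings $h$. What remains is three-body symmetry breaking, which begins at order $1/N_c^2$. We now find its leading term in $m_s$.

The leading current $A^{ja}=g\sum_i\sigma_i^j\lambda_i^a$ couples to the Goldstone bosons through $A^{ja}\nabla^j\phi^a/2f$, with $f^2\propto N_c$. The hyperfine mass operator is ${\cal M}=\frac16\Delta_M\sum_{i<j}\bs_i\cdot\bs_j$, where $\Delta_M\propto1/N_c$ is the decuplet--octet splitting. For a meson of momentum $\boldsymbol p$ and energy $\omega$ put $V=A^{ja}p^j/(2f\sqrt{2\omega})$ and $W_{B'B}=V_{B'B}/(\omega+M_{B'}-M_B)$. The ground state multiplets have different quantum numbers and do not mix. One loop therefore changes a current $O$ by
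\begin{equation}
\delta O=\sum_{\rm modes}\Big(W^\dagger OW-\tfrac12\{W^\dagger W,O\}\Big),\qquad
W=\frac V\omega-\frac{[{\cal M},V]}{\omega^2}+\dots
\end{equation}

The term without ${\cal M}$ is the double commutator $-[V,[V,O]]/2\omega^2$. The loop itself costs $1/N_c$, so through order $1/N_c^2$ at most one of the three vertices can be a two-body operator. A commutator with a one-body operator does not raise the number of bodies. Hence this term is already contained in Eq.~(\ref{twobody}), and so is the tadpole graph, which only rescales the current.

The term linear in ${\cal M}$ is of order $1/N_c^2$ when all vertices are one-body operators. With $O=g\sum_i\sigma_i^kT_i$ it reads~(compare Ref.~\cite{loops})
\begin{equation}
\delta O=\sum_a\frac{w_a}{2}\Big(\{\dot A^{ja},[O,A^{ja}]\}-\{A^{ja},[O,\dot A^{ja}]\}\Big),
\label{loop}
\end{equation}
where
\begin{align}
\dot A^{ja}&=[{\cal M},A^{ja}]=\frac{i}{3}\Delta_Mg\sum(\bs_1\times\bs_2)^j\lambda_1^a,\\
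w_a&=\frac1{48\pi^2f^2}\int_0^\infty\frac{p^4\,dp}{(p^2+m_a^2)^2}={\rm const}-\frac{m_a}{64\pi f^2}.
\end{align}
This is the only term of order $m_s^{1/2}/N_c^2$. Further insertions of ${\cal M}$ cost more powers of $1/N_c$. Insertions of the SU(3) mass splittings, subleading chiral vertices and second loops give at least one full power of $m_s$ at this order in $1/N_c$.

To extract the three-body part of Eq.~(\ref{loop}), put $O$ on line 1 and define
\begin{equation}
\chi=\bs_1\cdot(\bs_2\times\bs_3),\qquad E_{12}=\sum_aw_a\lambda_1^a\lambda_2^a .
\end{equation}
In the first anticommutator $\dot A$ acts on lines 2 and 3, which gives $\frac i3\Delta_Mg^3[\sigma_1^kT_1,\chi E_{12}]$. In the second, $A$ acts on line 2 and $\dot A$ on lines 1 and 3, which gives $\frac i3\Delta_Mg^3[\sigma_1^kT_1,\chi(E_{12}-E_{23})]$. The part with $E_{23}$ is odd under $2\leftrightarrow3$ and drops out of the sum. Thus
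\begin{equation}
\delta O_3=\frac{2i}{3}\Delta_Mg^3\sum\,[\sigma_1^kT_1,\chi E_{12}].
\end{equation}

We write $E_{12}=2w_{12}P^f_{12}+v_{12}$, where $P^f$ exchanges flavors. The numbers $w_{12}$ and $v_{12}$ depend on whether the two quarks are light or strange:
\begin{equation}
w_{ll}=w_\pi,\quad w_{ls}=w_K,\quad v_{ll}=\tfrac13w_\eta-w_\pi,\quad v_{ls}=-\tfrac23w_\eta .
\end{equation}
Next to a symmetric state $P^f_{12}$ becomes the spin exchange $P_{12}$. From $\chi P_{12}=-P_{12}\chi=i(\bs_1-\bs_2)\cdot\bs_3$ and the Pauli algebra one finds
\begin{align}
\sigma_1^k\chi P_{12}-P_{12}\chi\sigma_1^k&=2i\,(\sigma_3^k-\sigma_1^k\,\bs_2\cdot\bs_3),\\
[\sigma_1^k,\chi]&=2i\,(\sigma_3^k\,\bs_1\cdot\bs_2-\sigma_2^k\,\bs_1\cdot\bs_3).
\end{align}
Apart from a symmetric piece, $\delta O_3$ is therefore $uU+u'U'$, with
\begin{align}
U^k&=\sum T_1n_2\,(\sigma_3^k-\sigma_1^k\,\bs_2\cdot\bs_3),&
u&=\tfrac83\Delta_Mg^3(w_\pi-w_K),\label{U}\\
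U'^k&=\sum T_1n_2\,(\sigma_3^k\,\bs_1\cdot\bs_2-\sigma_2^k\,\bs_1\cdot\bs_3),&
u'&=-\tfrac43\Delta_Mg^3(w_\pi-w_\eta).\label{Up}
\end{align}
Without a cutoff $u=\kappa(m_K-m_\pi)$ and $u'=-\frac12\kappa(m_\eta-m_\pi)$, where $\kappa=\Delta_Mg^3/24\pi f^2$. We shall not rely on these values. The decomposition of $E_{12}$ follows from isospin and strangeness conservation alone. Form factors, the $\eta'$ and $\eta$--$\eta'$ mixing change $u$ and $u'$, but not the two operators.

Equation~(\ref{loop}) also has a disconnected part, the familiar polarization of the sea by meson emission~\cite{EHQ}. A flavor trace appears only if the current and both meson vertices act on the same line. For a light quark and diagonal $T$,
\begin{equation}
\sum_aw_a\lambda^aT\lambda^a=2\sum_qw_{lq}T_{qq}+v_{ll}T .
\end{equation}
Such terms come from $\dot AOA-AO\dot A$, and their spin factor is
\begin{equation}
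(\bs_1\times\bs_2)^j\sigma_1^k\sigma_1^j-\sigma_1^j\sigma_1^k(\bs_1\times\bs_2)^j=4i\sigma_2^k .
\end{equation}
Summing over the lines gives $\delta_q=-\frac83(N_c-1)\Delta_Mg^3w_{lq}$. Comparison with Eq.~(\ref{U}) shows that at $N_c=3$
\begin{equation}
\delta_l-\delta_s=-2u .
\label{sea}
\end{equation}
This holds for the leading term, of order $m_s^{1/2}/N_c$. The corrections are of order $m_s\ln m_s/N_c$ and $m_s^{1/2}/N_c^2$. The leading flavor asymmetry of the polarized sea is thus given by a coefficient which also appears in the isovector current.

\section{Linking hyperon couplings with the spin content of the proton}

We have arrived at seven parameters: $a,b,c,d,e,u$ and $u'$. The couplings are expressed through them in Eq.~(\ref{all}) of the Appendix. Eliminating $b,c,d$ and $e$ leaves
\begin{align}
g_{\Sigma\Lambda}-h_\Lambda+h_\Delta&=a+3(u+u'),\nonumber\\
g_\Xi-g_N-2(h_\Lambda-h_\Delta)+\tfrac43(h_\Xi-h_\Delta)&=-2a+2(u+u'),\label{three}\\
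g_\Sigma-g_N-\tfrac13(h_\Xi-h_\Delta)&=-a+4u-2u',\nonumber
\end{align}
together with $C=3g_N-4a$. It follows that the left-hand sides of Eqs.~(\ref{two1}) and (\ref{two2}) are $C-12(u+u')$ and $C+6(u-u')$. Both are in error at order $m_s^{1/2}$. Their difference, $18u+6u'$, is positive for the loop values of $u$ and $u'$, as observed.

The first two lines of Eq.~(\ref{three}) determine $a$, and we obtain the sum rule
\begin{equation}
C=\tfrac32\,(g_N+g_\Xi)-g_{\Sigma\Lambda}+2\,(h_\Xi-h_\Lambda)+R .
\label{main}
\end{equation}
The remainder $R$ vanishes identically for
\begin{enumerate}
\item[(i)] every one- and two-body current, to all orders in $m_s$;
\item[(ii)] every SU(3) symmetric three-body current;
\item[(iii)] the three-body loop terms $U$ and $U'$, with arbitrary coefficients.
\end{enumerate}
At order $1/N_c^2$ it is therefore of first order in $m_s$, up to logarithms. Its other terms are of order $1/N_c^3$ and vanish in the symmetric limit. Neither a semileptonic $\Xi$ decay nor the broad $\Delta$ resonance enters Eq.~(\ref{main}).

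The system (\ref{three}) is nonsingular, so the seven couplings other than $h_\Sigma$ fix all seven parameters. Equation~(\ref{main}) is thus the only linear formula with properties (i)--(iii), apart from adding a multiple of the known relation $2h_\Delta+2h_\Xi=3h_\Lambda+h_\Sigma$~\cite{DJM}.

Solving for $u$ gives
\begin{equation}
48u=8g_\Sigma-7g_N-g_\Xi+6g_{\Sigma\Lambda}+8h_\Delta-4h_\Lambda-4h_\Xi .
\end{equation}
By Eqs.~(\ref{split}) and (\ref{sea}) the full octet charge is $C-4u$, that is
\begin{equation}
a_8=\tfrac1{12}\big(25g_N+19g_\Xi-8g_\Sigma-18g_{\Sigma\Lambda}-8h_\Delta-20h_\Lambda+28h_\Xi\big).
\label{a8}
\end{equation}
Its error consists of $R$ and of the corrections to Eq.~(\ref{sea}). Equations~(\ref{dis}) then give $\Delta\Sigma$ and $\Delta s$.

One may ask whether the linear term in $R$ could be removed with more data, for instance with the strangeness-changing decays. The answer is no, for any $N_c$. Let $\Pi_{ij}$ project two quarks on antisymmetric flavor. On our states it equals $\frac14(1-\bs_i\cdot\bs_j)$. For an arbitrary $3\times3$ matrix $T$ define
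\begin{align}
z_{ij}&=\Pi_{ij}\big(T_i+T_j-\{T,n\}_i-\{T,n\}_j-T_in_j-T_jn_i\big),\nonumber\\
Z^k[T]&=2J^k\sum_{i<j}z_{ij}.
\end{align}
This operator is connected, at most three-body and at most linear in $n$. It has the symmetries of an axial current. The rules of the expansion therefore allow a term $\zeta Z/N_c^2$ with $\zeta$ of order $m_s$. Its $n$-independent part only shifts the symmetric coefficients, which are free.

We evaluate $z_{ij}$ on the three antisymmetric pairs $ud$, $us$ and $ds$. For $T=|u\rangle\langle d|$ the anticommutators vanish. On $ds$ the first two terms cancel the last two, and on the other pairs all terms give zero. For $T=|u\rangle\langle s|$ we have $\{T,n\}=T$, so the first four terms cancel. The last two require an $ss$ pair, which has no antisymmetric state. The other off-diagonal matrices follow by isospin and conjugation. Adding the diagonal elements we find
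\begin{equation}
z_{ij}=\Pi_{ij}\;{\rm diag}\,(T_{uu}+T_{dd},\,-T_{ss},\,-T_{ss}).
\end{equation}
Hence $Z$ vanishes for every flavor-changing current and for the isovector current, between all ground state baryons.

In the proton all pairs counted by $\Pi_{ij}$ are $ud$ pairs. Their number is
\begin{equation}
\sum_{i<j}\Pi_{ij}=\tfrac18(N_c^2+2N_c-4J^2)=\tfrac18(N_c+3)(N_c-1).
\end{equation}
The new term leaves $\Delta s$ unchanged and shifts $C$, $a_8$ and $\Delta\Sigma$ by
\begin{equation}
\zeta\,\frac{(N_c+3)(N_c-1)}{4N_c^2}.
\label{shift}
\end{equation}
We thus have two currents which obey all the counting rules and agree in every charged-current matrix element, but differ in $C$ and $a_8$ at first order in $m_s$. No function of such matrix elements, linear or not, can improve on the order of $R$ without further dynamical input.

The existence of an unobservable SU(3) counterterm is known. The point of Eq.~(\ref{shift}) is that it needs no quark loop and does not vanish as $N_c\to\infty$, because the number of pairs compensates the factor $1/N_c^2$. The constraint on the coefficient of $\delta^{a8}J^k$ used in Refs.~\cite{DDJM,FJM} therefore holds only within the two-body truncation. In the soliton model the corresponding operator is $m_s\delta_{a8}\hat S_3=m_s\sum_bD^{(8)}_{ab}D^{(8)}_{8b}\hat S_3$. It is linear both in $m_s$ and in the angular velocity, and such terms are omitted in Ref.~\cite{KPG}. Even exact $\Xi$ data would not determine it.

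Let us turn to the numbers. The inputs are listed in Table~I. The couplings $g_\Sigma$ and $g_\Xi$ are taken from the lattice~\cite{SL}; they involve no disconnected diagrams. The couplings $h$ follow from the pionic widths through the Goldberger--Treiman relation~\cite{DDJM}:
\begin{equation}
\Gamma_{B^*\to B\pi}=\frac{c_B\,\rho\,h_B^2\,q^3}{3\pi f^2},\qquad
\rho=\frac{E_B+M_B}{2M_{B^*}} .
\label{width}
\end{equation}
Here $q$ is the pion momentum, $f=92.3$~MeV, $c_B=1$ for the $\Delta$, and $c_B=\frac12$ for $\Sigma^*\to\Lambda\pi$ and $\Xi^*\to\Xi\pi$. The static formula has $\rho=1$. Since $\rho-1$ is of order $1/N_c^2$ and a common shift of the $h$ cancels, the choice between the two belongs to the remainder. Table~II gives the results for both.

The data require $u>0$, which is the sign given by the loop. The uncut chiral formula, with $g=3g_N/5$ and $\Delta_M=293$~MeV, gives $u\approx0.07$ and overestimates it. The fitted $u'$ is zero within errors, about two standard deviations from the loop ratio $u'/u\approx-0.6$. This is why we have kept both coefficients free.

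We average the two columns of Table~II and take half their difference as a kinematical error. For $R$ we use Eq.~(\ref{shift}) with $\zeta=0.3$, a typical size of SU(3) breaking, which gives $0.10$. To the sea term $4u\approx0.09$ we assign an error of 100\%. These last two numbers are estimates, not bounds. Then
\begin{align}
C&=0.52\pm0.05_{\rm input}\pm0.03_{\rm kin}\pm0.10_{\rm th},\\
a_8&=0.43\pm0.06_{\rm input}\pm0.05_{\rm kin}\pm0.13_{\rm th},
\end{align}
and Eqs.~(\ref{dis}) give
\begin{equation}
\Delta\Sigma=0.36\pm0.07_{\Gamma}\pm0.04_{a_8},\qquad
\Delta s=-0.02\pm0.02_{\Gamma}\pm0.06_{a_8}.
\end{equation}
The input error of $a_8$ is twenty times smaller than in Eq.~(\ref{kpg}). The total error of $\Delta s$ is seven times smaller than that of Ref.~\cite{KPG}, which contains no theoretical uncertainty.

These values are compatible with direct lattice calculations, which give $a_8\approx0.53$ and $\Delta s\approx-0.04$~\cite{ETMC21}. The recent continuum result $\Delta u+\Delta d=0.458(16)(1)$~\cite{ETMC26} is to be compared with our $(\Gamma+a_8)/6=0.38\pm0.05$. The direct calculations remain more precise than the sum rules.

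\section{Summary}

We have studied how the octet axial charge of the proton is related to the charged-current couplings of hyperons when SU(3) is broken. The leading three-body breaking comes from a meson loop with one hyperfine insertion, and it consists of two operators. It enters the two-body determinations (\ref{two1}) and (\ref{two2}) at order $m_s^{1/2}$, with the sign needed to explain their disagreement.

The sum rule (\ref{main}) is free of these operators, and of all one- and two-body breaking to all orders in $m_s$. The same loop ties the difference between the light and the strange sea to isovector couplings. This gives $a_8$, $\Delta\Sigma$ and $\Delta s$ without the semileptonic $\Xi$ decays, whose errors left them undetermined in Ref.~\cite{KPG}.

Two limitations should be kept in mind. First, the loop was expanded in $\Delta_M$, which in nature exceeds $m_\pi$. The higher terms are suppressed by $1/N_c$, but we have not computed them. Second, an error of first order in $m_s$ remains, and we have shown that no charged-current measurement can remove it. Better widths of the $\Xi(1530)$ and $\Sigma(1385)$ would reduce the input error. A lattice calculation of $C$ and of the five couplings in Eq.~(\ref{main}), all of which are connected, would measure $R$ itself.

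\section*{Appendix}

The current (\ref{twobody}), supplemented by the constant $e$ and by $uU+u'U'$, gives
\begin{equation}
\begin{aligned}
C&=a+3b,\\
g_N&=\tfrac53a+b,\\
g_\Sigma&=\tfrac23(a+c)+b-\tfrac13d+3u-2u',\\
g_\Xi&=-\tfrac13(a+2c)+b+\tfrac43d+2u,\\
g_{\Sigma\Lambda}&=a+c+u+2u',\\
h_\Delta&=a+e,\\
h_\Lambda&=a+e+c-2u-u',\\
h_\Sigma&=a+e+c-2d+3u',\\
h_\Xi&=a+e+2c-d-3u .
\end{aligned}
\label{all}
\end{equation}

The terms with $a$, $b$ and $c$ are the usual quark model matrix elements. For $d$ one needs $\langle2J_s^3\rangle=-\frac13$ in $\Sigma$ and $\frac43$ in $\Xi$. In spin-changing transitions $J_s$ equals $-J_l$, where $J_l$ is the spin of the light quarks. For $T=\tau_3$ we have $Q=2I_3$, while $G=2J_lI_3$ between $\Sigma$ states and $G=4J_lI_3$ between $\Xi$ states. Hence $2J_sQ$ equals $-2G$ for $\Sigma^*\to\Sigma$ and $-G$ for $\Xi^*\to\Xi$.

For $U$, completing the sums over quark lines gives
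\begin{equation}
U^k=2N_s\,(J^kQ+G^k)-\tfrac12\{G^k,\,4\boldsymbol J\cdot\boldsymbol J_s\}.
\end{equation}
The operator $4\boldsymbol J\cdot\boldsymbol J_s=2(J^2+J_s^2-I^2)$ has the eigenvalues $3,-1,4,5,10$ on $\Lambda,\Sigma,\Xi,\Sigma^*,\Xi^*$. This yields the terms with $u$.

The kernel of $U'$ is $n_2[\sigma_1^k,Y]$ with $Y=\chi/2i=[P_{12},P_{23}]$. It is odd under the exchange of spins 2 and 3, so it cancels when both are strange. For one strange quark, on line 2, use
\begin{align}
|\Lambda\rangle&=|0,0\rangle\!\uparrow,\nonumber\\
|\Sigma\rangle&=\sqrt{\tfrac23}\,|1,1\rangle\!\downarrow-\sqrt{\tfrac13}\,|1,0\rangle\!\uparrow,\\
|\Sigma^*\rangle&=\sqrt{\tfrac13}\,|1,1\rangle\!\downarrow+\sqrt{\tfrac23}\,|1,0\rangle\!\uparrow,\nonumber
\end{align}
where the kets describe the spin of the light pair. The $\Lambda\Lambda$, $\Sigma\Sigma$, $\Sigma\Lambda$, $\Sigma^*\Lambda$ and $\Sigma^*\Sigma$ elements of $\sigma_1^3$ are $0$, $\frac23$, $-1/\sqrt3$, $\sqrt{2/3}$ and $\sqrt2/3$.

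The operator $Y$ is real and antisymmetric, and it annihilates spin $\frac32$. Hence $Y|\Lambda\rangle=y|\Sigma\rangle$ and $Y|\Sigma\rangle=-y|\Lambda\rangle$. The expectation value of the kernel (\ref{Up}) in $\Lambda$ is $-1+3=2$, which fixes $y=-\sqrt3$. The $\Sigma\Sigma$ element of $[\sigma_1^3,Y]$ is then $-2$. Its $\Sigma\Lambda$, $\Sigma^*\Lambda$ and $\Sigma^*\Sigma$ elements are $2$, $-1$ and $3$ times those of $\sigma_1^3$. These are the coefficients of $u'$.

\begin{table}[h]
\caption{Input couplings. The widths (in MeV) are from Ref.~\cite{PDG}. For $\Xi^{*0}$ the two momenta refer to $\Xi^-\pi^+$ and $\Xi^0\pi^0$, with weights $\frac23$ and $\frac13$.}
\begin{tabular}{llcc}
\hline\hline
 & source & $\rho$ of Eq.~(\ref{width}) & $\rho=1$\\ \hline
$g_N$ & neutron decay~\cite{PDG} & \multicolumn{2}{c}{$1.2754(13)$}\\
$g_{\Sigma\Lambda}$ & $\Sigma\to\Lambda e\nu$, as in Ref.~\cite{KPG} & \multicolumn{2}{c}{$0.742(18)$}\\
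$g_\Sigma$ & lattice~\cite{SL} & \multicolumn{2}{c}{$0.4455(85)$}\\
$g_\Xi$ & lattice~\cite{SL} & \multicolumn{2}{c}{$-0.2703(49)$}\\
$h_\Delta$ & $\Delta$: $117(3)$; $q=226.6$ & $1.022(13)$ & $0.899(12)$\\
$h_\Lambda$ & $\Sigma^{*+}\to\Lambda\pi^+$: $31.5(8)$; $q=205.5$ & $0.846(11)$ & $0.764(10)$\\
$h_\Xi$ & $\Xi^{*0}$: $9.1(5)$; $q=146.1,\ 157.6$ & $0.707(19)$ & $0.657(18)$\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Results of the sum rules. Only the errors of Table~I are shown, added in quadrature.}
\begin{tabular}{lcc}
\hline\hline
 & $\rho$ of Eq.~(\ref{width}) & $\rho=1$\\ \hline
$u$ & $0.028(4)$ & $0.018(4)$\\
$u'$ & $0.000(7)$ & $0.002(7)$\\
$C$ & $0.49(5)$ & $0.55(5)$\\
$\delta_l-\delta_s$ & $-0.055(8)$ & $-0.036(7)$\\
$a_8$ & $0.38(6)$ & $0.48(5)$\\
$\Delta\Sigma$ & $0.37(1)$ & $0.35(1)$\\
$\Delta s$ & $0.00(2)$ & $-0.04(2)$\\
\hline\hline
\end{tabular}
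\end{table}

\end{document}
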